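\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Positivity for Robin problems]{An elementary proof of positivity
up to the boundary for Robin problems in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur, Giacomini and Nahon proved that the solution of a Robin problem for
the $p$-Laplacian with a nonnegative source is bounded away from zero when the
reciprocal of an isoperimetric profile of the domain is summable. We give a
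simpler proof, with the same hypotheses and the same constant. After one energy
comparison, it needs only H\"older's inequality, the coarea formula and Tonelli's
theorem. No differential inequality and no strong minimum principle are used. The
argument also gives their local theorem, from which their criterion for cusps
follows by slicing, without constant mean curvature surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns lower bounds, valid up to the boundary, for solutions of Robin
problems in rough domains. The model problem, in a bounded connected open set
$\Om\subset\R^N$, is
\[
\begin{cases}
-\Delta u=f&\text{in }\Om,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Om,
\end{cases}
\]
with $\beta>0$, $f\ge0$ and $f\not\equiv0$. For smooth data $u$ is positive in
$\Om$. At a boundary zero of $u$ the Robin condition would force
$\partial_\nu u=0$, which Hopf's lemma forbids. Therefore
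\begin{equation}\label{goal}
\inf_\Om u>0 .
\end{equation}
This reasoning breaks down at singular boundary points, and \eqref{goal} can fail
at the tip of a sharp cusp.

Bass, Burdzy and Chen \cite{BBC} asked which domains satisfy \eqref{goal}. Using
reflecting Brownian motion, they answered the question for harmonic functions in
several families of cuspidal and fractal domains. Related lower bounds appear in
free discontinuity problems \cite{BL,CK} and for the first Robin eigenfunction of
a Lipschitz domain \cite{AEG}.

The work closest to ours is that of Bucur, Giacomini and Nahon \cite{BGN}. They
treat the $p$-Laplacian in domains with a rectifiable boundary of finite measure,
and their main theorem gives a quantitative form of \eqref{goal} whenever $1/I$ is
summable, where $I$ is an isoperimetric profile of $\Om$. Their proof compares $u$
with $\max(u,t)$ and derives a nonlinear differential inequality for
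$t\mapsto\int_{\{u<t\}}|\nabla u|$, which is integrated by a change of variable.
To know that the resulting bound is positive, they invoke the strong minimum
principle for $p$-superharmonic functions \cite[Theorem 7.12]{HKM}.

We keep their comparison with $\max(u,t)$ and replace the rest. The levels $t$ are
sorted by the perimeter of $\{u<t\}$. The levels of perimeter less than $\lambda$
satisfy one linear inequality, and its integral against $d\lambda/\lambda^2$ is
the desired bound. The comparison also shows directly that $1_{\{u>0\}}$ has zero
gradient, so nothing from the theory of $p$-superharmonic functions is needed. The
complete proof is in Section~\ref{s:global}.

The proof of the global theorem in \cite{BGN} is already short, and there the gain
lies in the tools required. For the other two theorems of \cite{BGN} the proofs
also become much shorter. In Section~\ref{s:local}, linearity lets us localize
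without their auxiliary profile and their argument by contradiction. In
Section~\ref{s:cusp}, a slicing estimate replaces their analysis of constant mean
curvature surfaces of revolution, and their convexity assumption disappears. No
result of \cite{BGN} is used in our proofs.

Several of the ideas have classical origins. Pointwise bounds from isoperimetric
inequalities on level sets go back to De Giorgi and Maz'ya; see \cite{Ma}, where
isoperimetric functions of cusps are also estimated. Our use of Tonelli's theorem
is a variant of Hardy's lemma \cite[Chapter 2]{BS}. Our proof that $u>0$ almost
everywhere is a relative of the logarithmic argument in \cite{BP}.

\section{Global positivity}\label{s:global}

The setting is that of \cite{BGN}. The set $\Om\subset\R^N$ is open, bounded and
connected, and its boundary is rectifiable with $\Hm(\partial\Om)<\infty$. We fix
$\beta>0$, $1<p<\infty$, $p'=p/(p-1)$ and a nonnegative $f\in L^{p'}(\Om)$,
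$f\not\equiv0$. Infima of functions are essential infima, and $|\cdot|$ denotes
Lebesgue measure in any dimension.

Functions on $\Om$ are extended by zero. Let $v$ be a function of $W^{1,p}(\Om)$,
or the characteristic function of a set of finite perimeter in $\Om$. Then $v$ has
approximate limits $v^+$ and $v^-$ from the two sides of $\partial\Om$ at
$\Hm$-almost every boundary point. The solution $u$ of the Robin problem is the
unique minimizer in $W^{1,p}(\Om)$ of
\[
E(v)=\frac1p\int_\Om|\nabla v|^p\,dx
+\frac\beta p\int_{\partial\Om}\big(|v^+|^p+|v^-|^p\big)\,d\Hm-\int_\Om fv\,dx;
\]
see \cite{AFP,BG} for this framework. For $\om\subset\Om$ of finite perimeter, let
$P^i(\om)$ be its perimeter in $\Om$, and put
\[
P^e(\om)=\int_{\partial\Om}(1_\om^++1_\om^-)\,d\Hm,\qquad
Q(\om)=P^e(\om)^{1/p}|\om|^{1/p'} .
\]
Note that $P^e(\om)\le P^e(\Om)<\infty$. The isoperimetric profile is the
nondecreasing function
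\[
I(m)=\inf\big\{P^i(\om):\ \om\subset\Om,\ |\om|\le\tfrac12|\Om|,\ Q(\om)\ge m\big\},
\qquad m>0,
\]
with $\inf\emptyset=+\infty$. The following is \cite[Theorem 1]{BGN}.

\begin{theorem}\label{t:global}
Suppose that $1/I$ is summable near $0$. Then the conditions
\begin{equation}\label{adm}
|\{u<T\}|\le\frac{|\Om|}2,\qquad
\beta^{1/p}\int_0^{M}\frac{dm}{I(m)}\le\frac12,
\quad\text{where } M=P^e(\Om)^{1/p}|\{u<T\}|^{1/p'},
\end{equation}
hold for some $T>0$. For every such $T$, and in particular for the largest one,
\[
\inf_\Om u\ge \frac T2>0 .
\]
\end{theorem}

A largest $T$ exists because $|\{u<T\}|$ is nondecreasing and left continuous in
$T$, and tends to $|\Om|$ as $T\to\infty$.

The proof rests on two textbook facts. The first is the coarea formula
\cite[Theorem 3.40]{AFP}: for $w\in W^{1,1}(\Om)$,
\begin{equation}\label{coarea}
\int_{\{w<t\}}|\nabla w|\,dx=\int_{-\infty}^tP^i(\{w<s\})\,ds .
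\end{equation}
In particular almost every sublevel set has finite perimeter. The second is that a
function with zero distributional gradient in the connected set $\Om$ is constant.
In particular $P^i(\om)>0$ if $0<|\om|<|\Om|$.

\begin{lemma}\label{l:levels}
Let $w\in W^{1,1}(\Om)$ and $|\{w<T\}|<|\Om|$. Let $\phi\ge0$ be a nondecreasing
function such that $\int_{\{w<t\}}|\nabla w|\,dx\le\phi(\lambda)$ whenever $t<T$
and $P^i(\{w<t\})<\lambda$. Then
\[
T-\inf_\Om w\le\int_0^\infty\phi(\lambda)\,\frac{d\lambda}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
Put $P(t)=P^i(\{w<t\})$, $J=(\inf w,T)$ and $J_\lambda=\{t\in J:P(t)<\lambda\}$.
By \eqref{coarea}, $\int_{-\infty}^tP\le\phi(\lambda)$ for every $t\in J_\lambda$,
so $\int_{J_\lambda}P\le\phi(\lambda)$. Since $0<P<\infty$ a.e.\ in $J$, Tonelli's
theorem gives
\[
|J|=\int_JP(t)\int_{P(t)}^\infty\frac{d\lambda}{\lambda^2}\,dt
=\int_0^\infty\Big(\int_{J_\lambda}P\Big)\frac{d\lambda}{\lambda^2}
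\le\int_0^\infty\phi(\lambda)\,\frac{d\lambda}{\lambda^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
We have $u\ge0$ because $E(|u|)\le E(u)$, and $u\not\equiv0$ because $E$ is
negative on small positive constants. Let $t>0$ be such that $\om_t=\{u<t\}$ has
finite perimeter, and let $v=\max(u,t)$ in $\Om$. Then $v\ge u$, and the
inequality $v^p\le u^p+t^p1_{\om_t}$ passes to one-sided limits. So
$E(u)\le E(v)$ gives
\begin{equation}\label{energy}
\int_{\om_t}|\nabla u|^p\,dx\le\beta t^pP^e(\om_t).
\end{equation}
As $\nabla u=0$ a.e.\ on $\{u=0\}$, H\"older's inequality yields
\begin{equation}\label{holder}
\int_{\om_t}|\nabla u|\,dx\le\beta^{1/p}\,t\,P^e(\om_t)^{1/p}\,|\{0<u<t\}|^{1/p'} .
\end{equation}

\emph{Existence of $T$.} Let $t\to0$ along such levels. The functions
$\min(u/t,1)$ tend to $1_{\{u>0\}}$ in $L^1(\Om)$, and by \eqref{holder} their
gradients tend to $0$ in $L^1(\Om)$. Hence $1_{\{u>0\}}$ is constant, that is,
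$u>0$ a.e. Thus $|\om_t|\to0$, and \eqref{adm} holds for all small $T$.

\emph{The lower bound.} Let $T$ satisfy \eqref{adm}, and put
$\ell(\lambda)=|\{m\in(0,M):I(m)<\lambda\}|$. Suppose that $0<t<T$ and
$P^i(\om_t)<\lambda$. The set $\om_t$ is a competitor for $I(m)$ for every
$m\le Q(\om_t)$, and $Q(\om_t)\le M$. Therefore $Q(\om_t)\le\ell(\lambda)$. By
\eqref{holder}, Lemma~\ref{l:levels} applies to $u$ with
$\phi=\beta^{1/p}T\ell$. Using Tonelli's theorem once more,
\[
T-\inf_\Om u\le\beta^{1/p}T\int_0^\infty\ell(\lambda)\,\frac{d\lambda}{\lambda^2}
=\beta^{1/p}T\int_0^M\frac{dm}{I(m)}\le\frac T2 .\qedhere
\]
\end{proof}

\section{Local positivity}\label{s:local}

Let $\G$ be a relatively open part of $\partial\Om$. Put
$\Sigma=\partial\Om\setminus\G$ and $d=\dist(\cdot,\Sigma)$, with $d=+\infty$ if
$\Sigma$ is empty. As in \cite{BGN}, the part of the boundary of $\om$ lying on
$\Sigma$ now counts as interior:
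\[
P^e_\G(\om)=\int_\G(1_\om^++1_\om^-)\,d\Hm,\qquad
P^i_\G(\om)=P^i(\om)+\int_\Sigma(1_\om^++1_\om^-)\,d\Hm .
\]
Define $Q_\G$ and $I_\G$ like $Q$ and $I$, with $P^e_\G,P^i_\G$ in place of
$P^e,P^i$.

\begin{theorem}\label{t:local}
Let $u\in W^{1,p}(\Om)$, $u\ge0$, $u\not\equiv0$. Suppose that
\begin{equation}\label{super}
\int_\Om|\nabla u|^p\,dx\le\int_\Om|\nabla v|^p\,dx
+\beta\sum_\pm\int_{\G\cap\{v^\pm>u^\pm\}}(v^\pm)^p\,d\Hm
\end{equation}
for all $v\in W^{1,p}(\Om)$ such that $v\ge u$ and $\{v>u\}$ lies at positive
distance from $\Sigma$. If $1/I_\G$ is summable near $0$, then for every $\delta>0$
\[
\inf_{\Om\cap\{d>\delta\}}u>0 .
\]
In particular $u$ is bounded away from zero near each compact subset of $\G$.
\end{theorem}

The minimizer of $E$ satisfies \eqref{super}. The last assertion is
\cite[Theorem 4]{BGN}, up to a point of wording explained in
Remark~\ref{r:wording}. As in that paper, we add a Lipschitz function to $u$ to
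keep the sublevel sets away from $\Sigma$.

\begin{proof}
Let $\psi=\max(1-d/\delta,0)$. For $\e>0$ put $w=u/\e+\psi$ and $\om_t=\{w<t\}$.
Constants $C$ do not depend on $\e$, $t$ or $\lambda$. We consider levels
$t\in(0,1)$ with $P^i(\om_t)<\infty$. The set $\om_t$ is contained in $\{u<\e\}$
and in $\{d>(1-t)\delta\}$, so $P^i_\G(\om_t)=P^i(\om_t)$. The function
$v=\max(u,\e(t-\psi))$ equals $u$ outside $\om_t$, while $v\le\e$ and
$|\nabla v|\le\e/\delta$ on $\om_t$. Hence \eqref{super} gives
\begin{equation}\label{lenergy}
\int_{\om_t}|\nabla u|^p\,dx\le C\e^p\big(|\om_t|+P^e_\G(\om_t)\big).
\end{equation}

Take first $t>1/2$, so that $\om_t$ contains $\{u<\e/2\}\cap\{d>\delta\}$. By
\eqref{lenergy} and H\"older's inequality, the gradient of $\min(2u/\e,1)$ has
norm at most $C|\{0<u<\e\}|^{1/p'}$ in $L^1(\Om\cap\{d>\delta\})$. Letting
$\e\to0$, we see that $1_{\{u>0\}}$ has zero gradient in $\Om\cap\{d>\delta\}$.
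Since $\delta$ is arbitrary, $u>0$ a.e.\ in $\Om$. So $\mu=|\{u<\e\}|$ and
$M=P^e(\Om)^{1/p}\mu^{1/p'}$ tend to $0$ with $\e$. We take $\e$ so small that
$\mu\le|\Om|/2$.

By \eqref{lenergy} and H\"older's inequality again,
\[
\int_{\om_t}|\nabla w|\,dx\le C\big(Q_\G(\om_t)+|\om_t|\big).
\]
The isoperimetric inequality in $\R^N$ gives
$2c|\om_t|^{1-1/N}\le P^i(\om_t)+P^e_\G(\om_t)$ for nonnegligible $\om_t$, with
$c=c(N)>0$. Put
\[
\ell_1(\lambda)=|\{m\in(0,M):I_\G(m)<\lambda\}|,\qquad
\ell_2(\lambda)=|\{m\in(0,\mu):cm^{1-1/N}<\lambda\}|,
\]
and suppose that $P^i(\om_t)<\lambda$. As before, $Q_\G(\om_t)\le\ell_1(\lambda)$.
If $c|\om_t|^{1-1/N}<\lambda$, then $|\om_t|\le\ell_2(\lambda)$. Otherwise
$P^e_\G(\om_t)\ge c|\om_t|^{1-1/N}\ge c|\Om|^{-1/N}|\om_t|$, and then
$|\om_t|\le CQ_\G(\om_t)$. Thus Lemma~\ref{l:levels} applies to $w$ with $T=1$ and
$\phi=C(\ell_1+\ell_2)$, and gives
\[
1-\inf_\Om w\le C\Big(\int_0^M\frac{dm}{I_\G(m)}+\mu^{1/N}\Big).
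\]
For small $\e$ the right-hand side is at most $1/2$. Then $u=\e w\ge\e/2$ a.e.\ in
$\Om\cap\{d>\delta\}$.
\end{proof}

\begin{remark}\label{r:wording}
In \cite[Theorem 4]{BGN} the hypothesis is printed with $\beta=1$ and with the
boundary integral taken over all of $\G$. The proof given there uses it in the
form \eqref{super}, and this reading is necessary. Indeed, on a large ball centered
at the origin, with $\G=\partial\Om$, the function $u=\max(x_1,0)$ satisfies
$\int_\Om|\nabla u|^p\le\int_\G u^p$. It therefore satisfies the unrestricted
inequality for all $v\ge u$, although it vanishes on half of the ball.
\end{remark}

\section{The case of cusps}\label{s:cusp}

Let $N\ge2$, and let $h\in C^1([0,1])$ be increasing with $h(0)=0$. We take
\[
\Om=\{(x_1,x')\in(0,1)\times\R^{N-1}:|x'|<h(x_1)\},\qquad
\G=\partial\Om\cap\{x_1<1\},
\]
so that $\Sigma$ is the base of the cusp. Let $\alpha$ be the measure of the unit
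ball of $\R^{N-1}$, and set
\[
A(s)=\int_0^sh^{N-2},\qquad V(s)=\int_0^sh^{N-1},\qquad \theta=A^{1/p}V^{1/p'} .
\]
The geometry enters only through the next lemma, whose proof closes the section.

\begin{lemma}\label{l:cusp}
There is $C_0>0$ such that $I_\G(C_0\theta(s))\ge\frac\alpha2h(s)^{N-1}$ for all
$s\in(0,1)$.
\end{lemma}

The following statement contains \cite[Theorem 7]{BGN}, where it is also assumed
that $h'(0)=0$ and that $h^{N-1}$ is convex.

\begin{theorem}\label{t:cusp}
Let $f\in L^{p'}(\Om)$, $f\ge0$, and let $u$ minimize
\[
\frac1p\int_\Om|\nabla v|^p\,dx+\frac\beta p\int_\G|v|^p\,d\Hm-\int_\Om fv\,dx
\]
among the functions $v\in W^{1,p}(\Om)$ equal to $1$ on $\Sigma$. If
$\int_0^1(A/V)^{1/p}\,ds<\infty$, then $u$ is bounded away from zero in
$\Om\cap\{x_1<1-\delta\}$ for every $\delta>0$.
\end{theorem}

\begin{proof}
The minimizer is unique by strict convexity, so comparison with $|u|$ shows that
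$u\ge0$. It is nonzero, and it satisfies \eqref{super} because the competitors
there respect the constraint on $\Sigma$. Since $h$ is increasing we have
$V\le hA$, whence
\[
\theta'=\Big(\frac AV\Big)^{1/p}
\Big(\frac1p\,\frac VA\,h^{N-2}+\frac1{p'}\,h^{N-1}\Big)
\le\Big(\frac AV\Big)^{1/p}h^{N-1}.
\]
By Lemma~\ref{l:cusp},
\[
\int_0^{C_0\theta(1)}\frac{dm}{I_\G(m)}
=\int_0^1\frac{C_0\theta'(s)\,ds}{I_\G(C_0\theta(s))}
\le\frac{2C_0}\alpha\int_0^1\Big(\frac AV\Big)^{1/p}ds<\infty .
\]
Theorem~\ref{t:local} now applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cusp}]
Let $\om\subset\Om$ satisfy $P^i_\G(\om)\le\frac\alpha2h(s)^{N-1}$. It suffices to
prove that $Q_\G(\om)\le C\theta(s)$ and to take $C_0=2C$. Here and below $C$
depends only on $N$ and $\max h'$.

Let $B^r$ and $\om^r$ be the sections of $\Om$ and $\om$ at $x_1=r$. Slicing the
bounded set $\om$ by lines and by hyperplanes \cite[Section 3.11]{AFP} gives the
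standard inequalities
\[
|\om^r|\le P\big(\om,(r,\infty)\times B^r\big)\ \text{ for a.e.\ }r,\qquad
\int_0^1P(\om^r,B^r)\,dr\le P^i(\om),
\]
where $P(F,U)$ is the perimeter of $F$ in $U$. The cylinder $(r,\infty)\times B^r$
does not meet $\G$, so $|\om^r|\le P^i_\G(\om)\le\frac\alpha2h(s)^{N-1}$. Thus for
a.e.\ $r>s$ the section $\om^r$ fills at most half of the ball $B^r$. The relative
isoperimetric inequality in balls of $\R^{N-1}$ then gives
\[
|\om^r|\le C|\om^r|^{\frac1{N-1}}P(\om^r,B^r)\le Ch(s)P(\om^r,B^r).
\]
Integrating over $(s,1)$, we find that $\om'=\om\cap\{x_1>s\}$ satisfies
$|\om'|\le Ch(s)^N$.

Next consider the field $X=(0,x'/h(x_1))$ on the Lipschitz domain
$\Om\cap\{x_1>s\}$. We have $|X|\le1$ and $\dive X\le(N-1)/h(s)$. The outer normal
component of $X$ vanishes on the two flat ends and equals $(1+h'^2)^{-1/2}$ on
$\G$. The Gauss--Green formula for $1_\om X$ therefore yields
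\[
P^e_\G(\om')\le C\Big(P^i(\om)+\frac{|\om'|}{h(s)}\Big)\le Ch(s)^{N-1}.
\]
The tip $\Om\cap\{x_1\le s\}$ has volume $\alpha V(s)$ and lateral area at most
$CA(s)$. Moreover $h^{N-1}\le CA$ and $h^N\le CV$, as one sees by comparing
derivatives. Hence $P^e_\G(\om)\le CA(s)$ and $|\om|\le CV(s)$, and so
$Q_\G(\om)\le C\theta(s)$.
\end{proof}

\section{Further remarks}

\noindent{\bf Functions that solve no equation.}
Once \eqref{energy} is known, the proof of Theorem~\ref{t:global} makes no further
use of the Robin problem, not even to show that $T>0$. The theorem therefore holds
for every nonnegative, nonzero $u\in W^{1,p}(\Om)$ that satisfies \eqref{energy}
on its sublevel sets of finite perimeter.

\medskip
\noindent{\bf Other operators.}
This covers the operators considered at the end of \cite{BGN}. Suppose that
$\mathcal A(x,z)\cdot z\ge a|z|^p$ and $|\mathcal B(x,s)|\le b|s|^{p-1}$, with
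$a,b>0$. Let $u\ge0$, $u\not\equiv0$, be a weak solution of
$-\dive\mathcal A(x,\nabla u)=f\ge0$ with the boundary condition
$\mathcal A(x,\nabla u)\cdot\nu+\mathcal B(x,u)=0$. The test function
$\max(t-u,0)$ gives \eqref{energy} with $\beta=b/a$, so Theorem~\ref{t:global}
holds for $u$ with this value of $\beta$.

\end{document}
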